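\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ez}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Noncommutative Rosenthal and Bennett inequalities]
{Direct proofs of the noncommutative Rosenthal and Bennett inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the noncommutative Rosenthal inequality of Junge
and Zeng, with the optimal orders $\sqrt p$ and $p$. Its diagonal and maximal
forms follow from a single estimate, which rests on the spectral theorem and
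H\"older's inequality. Khintchine's inequality, iteration in $p$ and
interpolation of maximal norms are not needed. We also prove the
noncommutative Bennett inequality without the Golden--Thompson inequality.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Rosenthal \cite{Ro} showed that for $p\ge2$ independent centered random
variables satisfy
\[
 \Big\|\sum_j f_j\Big\|_p\le A(p)\Big(\sum_j\|f_j\|_2^2\Big)^{1/2}
 +B(p)\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.
\]
Nagaev and Pinelis \cite{NP} obtained $(A(p),B(p))=C(\sqrt p,p)$. When
$A(p)=B(p)$, the best order is $p/\log p$, by a theorem of Johnson, Schechtman
and Zinn \cite{JSZ}. Junge and Xu \cite{JX1,JX2} carried the inequality over to
von Neumann algebras, and Junge and Zeng \cite[Theorem 0.4]{JZ} proved that
the pair $C(\sqrt p,p)$ remains admissible there. Our main purpose is to
give a simpler proof of their theorem.

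Let us fix the setting. Throughout, $\M$ is a von Neumann algebra with a normal
faithful tracial state $\tau$. We write $\|x\|_p=\tau(|x|^p)^{1/p}$ for the
norm of $L_p(\M)$ and $\|x\|$ for the operator norm; see \cite{PX}. The trace
preserving conditional expectation onto a von Neumann subalgebra $\N$ is denoted
by $E_\N$. Von Neumann subalgebras $A,B\supset\N$ are \emph{independent} over
$\N$ if $E_\N(ab)=E_\N(a)E_\N(b)$ for all $a\in A$, $b\in B$. Given
$A_1,\dots,A_n\supset\N$, let $\M(I)$ be generated by $\N$ and the $A_i$,
$i\in I$. The family is \emph{fully independent} if $\M(I)$ and $\M(I^c)$ are
independent for every $I$, and \emph{successively independent} if each $A_k$ is
independent of $\M(\{1,\dots,k-1\})$. For $x_1,\dots,x_n\in L_p(\M)$ put
\[
 s_p=\Big\|\Big(\sum_{j}E_\N(x_jx_j^*+x_j^*x_j)\Big)^{1/2}\Big\|_p,
 \qquad d_p=\Big(\sum_{j}\|x_j\|_p^p\Big)^{1/p}.
\]
The maximal norm $\|(x_j)\|_{L_p(\ell_\infty)}$ is the infimum of
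$\|a\|_{2p}\|b\|_{2p}$ over all factorizations $x_j=ay_jb$ with $\|y_j\|\le1$.

\begin{theorem}\label{ros}
Let $(A_j)$ be fully independent over $\N$, let $1\le p<\infty$, and let
$x_j\in L_p(A_j)$ satisfy $E_\N(x_j)=0$. Then
\begin{equation}\label{ros1}
 \Big\|\sum_{j=1}^n x_j\Big\|_p\le24\max\{\sqrt p\,s_p,\ p\,d_p\},
\end{equation}
where the first term can be omitted if $p\le2$. For $p>2$ we also have
\begin{equation}\label{ros2}
 \Big\|\sum_{j=1}^n x_j\Big\|_p\le24\max\big\{\sqrt p\,s_p,\
 (144p)^{1/(p-2)}\,p\,\|(x_j)\|_{L_p(\ell_\infty)}\big\}.
\end{equation}
\end{theorem}

The factor $(144p)^{1/(p-2)}$ decreases in $p$, so it is bounded for $p\ge2.5$.
Thus Theorem \ref{ros} contains both assertions of \cite[Theorem 0.4]{JZ}.

The proof of \eqref{ros1} in \cite{JZ} is an iteration from $p$ to $2p$. It starts
from \cite[Theorem 2.1]{JX2}, and each step uses \cite[Lemma 5.2]{JX1} and the
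noncommutative Khintchine inequality with constant $C\sqrt p$. The shortest
earlier arguments that we know avoid the iteration. They apply a Khintchine type
inequality to the $x_j$, apply one again to their squares, and then solve an
inequality for the square function. See the work of Dirksen and his coauthors
\cite{Di,Di2,DPPS} and, for random matrices, \cite{CGT},
\cite[Corollary 7.4]{MJ} and \cite[Appendix B]{Tr}. The maximal form \eqref{ros2}
takes a further step, for which \cite{JZ} invokes the complex interpolation
argument for vector-valued noncommutative $L_p$ spaces in \cite[Section 4]{JX2}.

We use none of these results. We retain each summand with probability $1/2$,
and estimate the $p$th moment once, by leaving out one summand at a time. The
error is controlled by Lemma \ref{union}, an operator version of the inclusion
\[
 \{|b+x|>\la+\eta\}\subset\{|b|>\la\}\cup\{|x|>\eta\}.
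\]
In that lemma $|x|$ can be replaced by any majorant of $\pm x$. The choice $|x_j|$
gives \eqref{ros1}, and a common majorant gives \eqref{ros2}.

Leaving out one summand is a standard device in Stein's method; see
\cite[Proposition 2.2]{CRT} for a proof of the scalar Rosenthal inequality in
this spirit. The closest noncommutative work is that of Mackey, Jordan, Chen,
Farrell and Tropp \cite{MJ}, who derive matrix Khintchine and Rosenthal inequalities
from exchangeable pairs and a mean value trace inequality. We use a form of that
trace inequality too. What we add is Lemma \ref{union} and its combination with
random selectors. Together they take the place of both the second Khintchine step
and the interpolation. A parameter in the proof also gives other pairs $(A(p),B(p))$.

\begin{cor}\label{family}
There is an absolute constant $C$ such that, under the hypotheses of
Theorem \ref{ros}, for all $p>2$ and $r\ge1$,
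\[
 \Big\|\sum_{j=1}^n x_j\Big\|_p\le C\max\{\sqrt p\,e^{p/(2r)}s_p,\ r\,d_p\}.
\]
\end{cor}

For classical random variables, families of this kind are due to Pinelis
\cite{Pin}. The choice $r=2p/\log p$ gives the orders $(p^{3/4},p/\log p)$, and in
particular the order $p/\log p$ of \cite{JSZ}. The latter was recently obtained
for all noncommutative martingales by Jiao, Os\k{e}kowski, Wu and Zuo
\cite{JOWZ}, using a triple Golden--Thompson inequality and Cuculescu projections.
Our argument does not cover martingales.

The other basic result of Junge and Zeng \cite[Theorem 0.1]{JZ} extends Bennett's
inequality \cite{Be}.

\begin{theorem}\label{ben}
Let $(A_j)$ be successively independent over $\N$. Let $a_j\in A_j$ be
self-adjoint with $E_\N(a_j)=0$, $E_\N(a_j^2)\le\sigma_j^2$ and $\|a_j\|\le M_j$,
where $\sigma_j,M_j$ are positive numbers. Put $\sigma^2=\sum_j\sigma_j^2$,
$M=\max_jM_j$ and $\phi(u)=(1+u)\log(1+u)-u$. Then for $t\ge0$,
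\[
 \tau\Big(1_{[t,\infty)}\Big(\sum_{j=1}^na_j\Big)\Big)
 \le\exp\Big(-\frac{\sigma^2}{M^2}\,\phi\Big(\frac{tM}{\sigma^2}\Big)\Big).
\]
\end{theorem}

Its original proof is already short once the Golden--Thompson inequality for
von Neumann algebras is granted. Here our only change is to replace that input
by an application of the Cauchy--Schwarz inequality.

Section \ref{sec1} contains the union bound and the resulting trace inequality.
Theorem \ref{ros} and Corollary \ref{family} are proved in Section \ref{sec2},
and Theorem \ref{ben} in Section \ref{sec3}.

\section{Noncommutative union bound}\label{sec1}

We begin with the joint distribution of two operators, as used by Connes
\cite{Co}. Fix $p>2$ and put $q=p-2$. Let $b,x\in L_p(\M)$ be self-adjoint and
let $a=b+x$. Left multiplication by the spectral projections of $a$ and right
multiplication by those of $b$ are commuting spectral measures on $L_2(\M)$.
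Evaluating their product at the vector $1$, we get a probability measure $\mu$ on
$\mathbb R^2$ such that
\begin{equation}\label{joint}
 \int g(s)h(t)\,d\mu(s,t)=\tau\big(g(a)h(b)\big)
\end{equation}
for bounded Borel functions $g,h$. By truncation and H\"older's inequality,
\eqref{joint} holds whenever $g(a)$ and $h(b)$ lie in $L_\rho(\M)$ and
$L_{\rho'}(\M)$ for conjugate exponents $\rho,\rho'$. If $|g(s)|\le1+|s|^q$, then
expanding the square and using the trace property gives
\begin{equation}\label{square}
 \int(s-t)^2g(s)\,d\mu=\tau\big(x^2g(a)\big),\qquad
 \int(s-t)^2g(t)\,d\mu=\tau\big(x^2g(b)\big).
\end{equation}
We abbreviate $1_{(\la,\infty)}(z)$ to $1_{\{z>\la\}}$, and write $P^\perp=1-P$
for a projection $P$.

\begin{lemma}\label{union}
Let $b,x,c\in L_p(\M)$ be self-adjoint with $-c\le x\le c$. Then for $\la,\eta>0$,
\[
 \tau\big(x^21_{\{|b+x|>\la+2\eta\}}\big)
 \le12\,\tau\big(x^21_{\{|b|>\la\}}\big)+12\,\tau\big(x^21_{\{c>\eta\}}\big).
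\]
\end{lemma}

\begin{proof}
Let $P=1_{\{|b+x|>\la+2\eta\}}$, $Q=1_{\{|b|\le\la\}}$ and $R=1_{\{c\le\eta\}}$.
By Chebyshev's inequality and \eqref{square},
\begin{equation}\label{dk}
 \|PQ\|_2^2=\mu\{|s|>\la+2\eta,\ |t|\le\la\}
 \le\int_{|s|>\la+2\eta}\frac{(s-t)^2}{4\eta^2}\,d\mu
 =\frac{\|Px\|_2^2}{4\eta^2}.
\end{equation}
Since $\pm RxR\le RcR\le\eta$, we have $\|RxR\|\le\eta$. The sum
$x-RxR=R^\perp x+RxR^\perp$ is orthogonal in $L_2(\M)$, so
$\|x-RxR\|_2\le\sqrt2\,\|R^\perp x\|_2$. Hence the decomposition
\[
 Px=PQ^\perp x+PQ(x-RxR)+PQ\,RxR
\]
gives
\[
 \|Px\|_2\le\|Q^\perp x\|_2+\sqrt2\,\|R^\perp x\|_2+\tfrac12\|Px\|_2 .
\]
Move the last term to the left, square, and use
$(\alpha+\sqrt2\beta)^2\le3(\alpha^2+\beta^2)$.
\end{proof}

\begin{lemma}\label{step}
Let $b,x,c$ be as in Lemma \ref{union}, let $r\ge1$, and put $f(s)=s|s|^q$ and
$K=13p\,e^{p/r}$. Then
\[
 \tau\big(x[f(b+x)-f(b)]\big)\le K\big[\tau(x^2|b|^q)+(2r)^q\,\tau(x^2c^q)\big].
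\]
\end{lemma}

\begin{proof}
The mean value theorem gives
$(s-t)(f(s)-f(t))\le p(s-t)^2(|s|^q+|t|^q)$. Integrating against $\mu$ and using
\eqref{joint} and \eqref{square}, we find
\begin{equation}\label{mv}
 \tau\big(x[f(b+x)-f(b)]\big)\le p\,\tau(x^2|b+x|^q)+p\,\tau(x^2|b|^q).
\end{equation}
For positive $z\in L_p(\M)$ and $\kappa>0$, Fubini's theorem shows that
\[
 \int_0^\infty\tau\big(x^21_{\{z>\kappa\la\}}\big)\,q\la^{q-1}\,d\la
 =\kappa^{-q}\tau(x^2z^q).
\]
Thus integrating Lemma \ref{union} with $\eta=\la/(2r)$ yields
\[
 \tau(x^2|b+x|^q)\le12(1+1/r)^q\big[\tau(x^2|b|^q)+(2r)^q\,\tau(x^2c^q)\big].
\]
Insert this in \eqref{mv} and note that $(1+1/r)^q\le e^{p/r}$.
\end{proof}

\begin{rem}
Estimate \eqref{dk} is a Hilbert--Schmidt form of the Davis--Kahan $\sin\Theta$
theorem \cite{DK}, and \eqref{mv} is a variant of \cite[Lemma 3.4]{MJ}. The bound
for $x-RxR$ is standard; see, for example, \cite[Lemma 2.1]{JOWZ}. Tail estimates
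with quadratic weights, at levels whose ratio is $1+O(1/p)$, also underlie the
good-$\la$ method of Jiao, Os\k{e}kowski and Wu \cite{JOW}.
\end{rem}

\section{Noncommutative Rosenthal inequality}\label{sec2}

Put $B_j=\M(\{j\}^c)$. Independence will be used only through the identity
\begin{equation}\label{ind}
 \tau(yw)=\tau\big(E_\N(y)w\big),\qquad y\in L_\rho(A_j),\ w\in L_{\rho'}(B_j).
\end{equation}
For bounded $y,w$ both sides equal $\tau(E_\N(y)E_\N(w))$, and the general case
follows by density.

\begin{proof}[Proof of Theorem \ref{ros}]
Assume first that $p>2$ and that the $x_j$ are self-adjoint. We keep the notation
$q,f,r,K$ of Section \ref{sec1}. Put $S=\sum_jx_j$ and $v_j=E_\N(x_j^2)$, so that
$s_p^2=2\|\sum_jv_j\|_{p/2}$. Let $c_j\in L_p(\M)$ be any operators with
$-c_j\le x_j\le c_j$, and put $W=\sum_j\tau(x_j^2c_j^q)$. Let $\ez$ denote the
average over $\delta\in\{0,1\}^n$, and set
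\[
 T=\sum_j\delta_jx_j,\qquad T_j=\sum_{i\ne j}\delta_ix_i,\qquad
 X=\big(\ez\|T\|_p^p\big)^{1/p}.
\]
Since $S^2+\sum_jx_j^2=4\,\ez T^2$, we have
\begin{equation}\label{sel1}
 \|S\|_p\le2X\qquad\text{and}\qquad\Big\|\sum_jx_j^2\Big\|_{p/2}\le4X^2.
\end{equation}
We may therefore assume $X>0$. Since $T_j$ does not depend on $\delta_j$ and equals
$T$ when $\delta_j=0$, we also have the operator inequality
\begin{equation}\label{sel2}
 \ez|T_j|^q\le2\,\ez|T|^q .
\end{equation}
For each $\delta$ we have $T_j\in L_p(B_j)$, so \eqref{ind} gives
$\tau(x_jf(T_j))=0$ and $\tau(x_j^2|T_j|^q)=\tau(v_j|T_j|^q)$. Using in turn
Lemma \ref{step}, \eqref{sel2} and H\"older's inequality, we obtain
\begin{align*}
 X^p=\sum_j\ez\,\delta_j\tau\big(x_jf(T)\big)
 &=\frac12\sum_j\ez\,\tau\big(x_j[f(T_j+x_j)-f(T_j)]\big)\\
 &\le\frac K2\Big[\sum_j\tau\big(v_j\,\ez|T_j|^q\big)+(2r)^qW\Big]\\
 &\le\frac K2\Big[2\,\ez\,\tau\Big(\sum_jv_j|T|^q\Big)+(2r)^qW\Big]\\
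 &\le\frac K2\big[s_p^2X^q+(2r)^qW\big].
\end{align*}
Consequently,
\begin{equation}\label{main}
 X^2\le Ks_p^2\qquad\text{or}\qquad X^p\le K(2r)^qW .
\end{equation}

Take $r=p$, so that $K\le36p$. The first alternative gives $X\le6\sqrt p\,s_p$.
If $c_j=|x_j|$, then $W=d_p^p$, and the second alternative gives $X\le6p\,d_p$.
If instead all $c_j$ are equal to one operator $c$, then $W\le4X^2\|c\|_p^q$ by
H\"older's inequality and \eqref{sel1}, and the second alternative gives
$X\le2p(144p)^{1/q}\|c\|_p$. Since $\|S\|_p\le2X$, we have shown that
\begin{equation}\label{sa}
\begin{aligned}
 \|S\|_p&\le12\max\{\sqrt p\,s_p,\ p\,d_p\},\\
 \|S\|_p&\le12\max\{\sqrt p\,s_p,\ (144p)^{1/q}p\,\|c\|_p\}
 \quad\text{if $\pm x_j\le c$ for all $j$.}
\end{aligned}
\end{equation}

For general $x_j$ we apply \eqref{sa} to $(\re x_j)$ and $(\im x_j)$. Passing to
either sequence does not increase $d_p$. Nor does it increase $s_p$, because
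$2(\re x)^2+2(\im x)^2=xx^*+x^*x$. This proves \eqref{ros1} for $p>2$. Next let
$x_j=ay_jb$ with $\|y_j\|\le1$, scaled so that $\|a\|_{2p}=\|b\|_{2p}$, and put
$c=(aa^*+b^*b)/2$. Expanding $(\omega ay_j-b^*)(\omega ay_j-b^*)^*\ge0$ shows that
$\re(\omega x_j)\le c$ for all complex $\omega$ with $|\omega|=1$. So $c$ majorizes
$\pm\re x_j$ and $\pm\im x_j$, and $\|c\|_p\le\|a\|_{2p}\|b\|_{2p}$. Taking the
infimum over factorizations proves \eqref{ros2}.

The range $1\le p\le2$ is covered by the classical argument of von Bahr and Esseen
\cite{BE}. In this range Clarkson's inequality \cite[Section 5]{PX} states that
\[
 \|b+x\|_p^p+\|b-x\|_p^p\le2\|b\|_p^p+2\|x\|_p^p,\qquad b,x\in L_p(\M).
\]
Take $b=x_1+\dots+x_{k-1}$ and $x=x_k$. By \eqref{ind}, $E_{B_k}(b-x)=b$, so
$\|b\|_p\le\|b-x\|_p$. Hence $\|b+x\|_p^p\le\|b\|_p^p+2\|x\|_p^p$, and summing over
$k$ gives $\|\sum_jx_j\|_p^p\le2d_p^p$.
\end{proof}

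\begin{proof}[Proof of Corollary \ref{family}]
As above, we may assume that the $x_j$ are self-adjoint. With $c_j=|x_j|$,
\eqref{main} gives $X\le\sqrt{13p}\,e^{p/(2r)}s_p$ or $X\le2e(13p)^{1/p}r\,d_p$.
Since $(13p)^{1/p}\le\sqrt{26}$, the assertion follows from \eqref{sel1}.
\end{proof}

\begin{rem}
The main role of the selectors is to provide \eqref{sel2}. Without them one would
have to compare $\tau(v_j|S-x_j|^q)$ with $\tau(v_j|S|^q)$. For commuting variables
and $q\ge1$, Jensen's inequality does this, but $|s|^q$ is in general not operator
convex. Note also that we used only the independence of each $A_j$ from $B_j$,
which is the hypothesis of \cite[Theorem 2.1(i)]{JX2}.
\end{rem}

\section{Noncommutative Bennett inequality}\label{sec3}

For self-adjoint $a,y,z\in\M$ consider the Duhamel form
\[
 \langle y,z\rangle_a=\int_0^1\tau\big(ye^{\theta a}ze^{(1-\theta)a}\big)\,d\theta .
\]
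It is symmetric and bilinear over $\mathbb R$, and it satisfies the well-known
bounds (see \cite{DLS})
\begin{equation}\label{duh}
 0\le\langle y,y\rangle_a\le\tau(y^2e^a).
\end{equation}
Indeed, the construction of \eqref{joint}, with $b=a$ and the vector $y$ in place
of $1$, gives a positive measure $\nu$ with
$\int g(s)h(t)\,d\nu=\tau(yg(a)yh(a))$. We obtain \eqref{duh} by integrating
$0\le\int_0^1e^{\theta s+(1-\theta)t}d\theta\le(e^s+e^t)/2$ against $\nu$.

The next lemma is usually deduced from the Golden--Thompson inequality. As in
\cite{MJ}, we use a differential inequality instead.

\begin{lemma}\label{exp}
Let $b,x\in\M$ be self-adjoint with $\|x\|\le M$, and put
$\psi(\la)=(e^{\la M}-1-\la M)/M^2$. Then for $\la\ge0$,
\[
 \tau(e^{b+\la x})\le\tau(e^b)+\la\,\tau(xe^b)+\psi(\la)\,\tau(x^2e^b).
\]
\end{lemma}

\begin{proof}
Write $a=b+\la x$, $h(\la)=\tau(e^a)$ and $w(\la)=\tau(x^2e^a)$. Duhamel's formula
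says that $\frac d{d\la}\tau(ye^a)=\langle y,x\rangle_a$. By the Cauchy--Schwarz
inequality and \eqref{duh},
\[
 w'=\langle x^2,x\rangle_a\le\tau(x^4e^a)^{1/2}\,\tau(x^2e^a)^{1/2}\le Mw .
\]
Since $h'(\la)=\tau(xe^a)$, it follows that
$h''(\la)=\langle x,x\rangle_a\le w(\la)\le e^{\la M}w(0)$. Now integrate twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ben}]
We conclude as in \cite{Be,JZ}. Let $S_k=a_1+\dots+a_k$ and $\la\ge0$, and apply
Lemma \ref{exp} with $b=\la S_{k-1}$ and $x=a_k$. Successive independence gives
$\tau(a_ke^b)=0$ and $\tau(a_k^2e^b)=\tau(E_\N(a_k^2)e^b)\le\sigma_k^2\tau(e^b)$.
Hence $\tau(e^{\la S_k})\le(1+\sigma_k^2\psi(\la))\,\tau(e^{\la S_{k-1}})$, and so
\[
 \tau\big(1_{[t,\infty)}(S_n)\big)\le e^{-\la t}\tau(e^{\la S_n})
 \le\exp\big(-\la t+\sigma^2\psi(\la)\big).
\]
The choice $\la=M^{-1}\log(1+tM/\sigma^2)$ completes the proof.
\end{proof}

\end{document}
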